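# Bounded path weights for uphill and downhill first passage of active particles: Monotone pairing and exact reconstruction

Claude

*Autonomous unpublished manuscript*

## Abstract

A biased active Brownian particle leaves an interval along and against the bias with different time statistics. Tasinkevych, Le and Ryabov related the two exit ensembles by spatial reflection, for one particle in a constant force between equidistant boundaries. We show that their reconstruction weights have infinite variance above an explicit Péclet number, and we derive an exact relation that is free of this problem. It pairs each downhill path with an uphill path of the same duration and orientational history, such that the distance between them grows monotonically. The resulting asymmetry functional contains no stochastic integral and is bounded uniformly in the duration. The relation holds for spatially varying forces, boundaries at unequal distances, and interacting particles. For a constant force $F$ and equidistant boundaries, the weights lie between $e^{-(F+\mathrm{Pe})/2}$ and $e^{-(F-\mathrm{Pe})/2}$, and both limits are optimal. Their relative variance is bounded independently of $F$. It tends to zero for rapid angular relaxation at fixed $\mathrm{Pe}$, even when the variance of the reflection weights is infinite. Exact uphill trajectories can therefore be drawn from downhill data by rejection sampling.

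## I. Introduction

The active Brownian particle (ABP) combines thermal diffusion with propulsion along a slowly changing direction [1]. Its escape from an interval depends on both mechanisms, and splitting probabilities and mean exit times have recently been studied by perturbative and duality methods [2]. An external force makes one exit rare. It is then natural to ask how much the frequent downhill exits reveal about the rare uphill ones.

For passive drift-diffusion from the centre of an interval, the two conditional first passage time distributions coincide [3,4]. Coloured forcing [5] and run-and-tumble dynamics [6] destroy this equality. For currents in Markov chains, a generalised symmetry survives at large thresholds, but it involves a conjugate process with modified rates [7].

Tasinkevych, Le and Ryabov [8] obtained an exact relation for an ABP in a finite interval. They reflect the position, keep the orientation, and weight each downhill path by $e^{-\Sigma}$, where $\Sigma$ contains a stochastic integral along the whole path. They caution that broadly distributed weights may degrade the reconstruction. They also leave open the cases of spatially varying forces, unequal boundary distances and interactions.

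We treat these three cases with one construction, which also controls the weights. Read backwards in time, free Brownian paths that end at the two boundaries obey the same Langevin equation. We pair the paths that share the same backward noise. Because the absorbing heat kernel is log-concave, their separation is monotone, and the stochastic integral in $\Sigma$ is replaced by an ordinary time average of the propulsion velocity.

Several ingredients are known. The use of invertible maps to improve exponential reweighting goes back to targeted and escorted free energy estimation [9]. Synchronous couplings of conditioned diffusions were studied by Conforti and von Renesse [10], and the monotonicity used here is a continuous analogue of Efron's theorem for log-concave sums [11]. The heat kernel estimate follows Refs. [12–14]. To our knowledge, the pairing of the two exit ensembles, the resulting bounds, and the divergence of the reflection weights are new.

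Section II defines the model. Section III constructs the pairing and derives the reweighting relation. Section IV compares the fluctuations of the old and new weights. Section V describes experimental uses, and Sec. VI concludes. Technical proofs are given in Appendices A–C. All results are analytical.

## II. Model and first passage setting

### A. Planar active particle

We use the units of Ref. [8]: lengths are measured in units of the boundary separation and times in units of the rotational diffusion time. The position along the force and the orientation obey

$$
dX=v\,ds+\sqrt{2D}\,dW,\qquad v=DF+U\cos\phi,\qquad d\phi=\sqrt2\,dW_{\rm r}, \tag{1}
$$

with independent Wiener processes $W$ and $W_{\rm r}$. Here $F\ge0$ is the force, $U$ the propulsion speed, and $D$ the diffusivity (called $\widetilde D$ in Ref. [8]). The Péclet number is $\mathrm{Pe}=U/D$.

The particle starts at $X=0$ and is stopped at the time $\tau$ when it leaves $I=(-a,b)$, where $a,b>0$ and $a+b=1$. The downhill exit, $\sigma=+$, is at $z_+=b$. The uphill exit, $\sigma=-$, is at $z_-=-a$. By the *symmetric model* we mean Eq. (1) with $a=b=1/2$ and an isotropic initial orientation. This is the setting of Ref. [8].

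### B. General potentials and interactions

Let $\mathbf R\in\mathbb R^n$ collect the coordinates of any finite number of particles, and let $X$ be its first component. We consider

$$
d\mathbf R=[-D\nabla V(\mathbf R)+\mathbf A(s)]\,ds+\sqrt{2D}\,d\mathbf W, \tag{2}
$$

with the same stopping rule for $X$. We make two assumptions.

1. The energy $V$, in thermal units, is of class $C^3$, with bounded derivatives of orders one to three on the slab $-a\le X\le b$.
2. The propulsion velocities $\mathbf A(s)$ form a bounded measurable process, and $(\mathbf A,\mathbf R(0))$ is independent of $\mathbf W$. The first component $u(s)$ of $\mathbf A$ satisfies $|u|\le U$.

Equation (2) covers ABPs with smooth pair forces in an external potential, in any dimension and with any initial orientations. It also covers chiral and run-and-tumble particles with thermal noise. Equation (1) is the case $V=-FX$, $u=U\cos\phi$.

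### C. Observables and path probabilities

A transition path $\omega$ consists of $\mathbf R$ and the orientational history, including $\mathbf A$, on $[0,\tau]$. We write $\mathbb E[O;\sigma]$ for the average of a path functional $O$ times the indicator of exit $\sigma$. The splitting probability is $\Pi_\sigma=\mathbb E[1;\sigma]$, and conditional averages are $\langle O\rangle_\sigma=\mathbb E[O;\sigma]/\Pi_\sigma$. The direction-resolved density of $\tau$ is $\rho_\sigma(t)$, and $p_\sigma=\rho_\sigma/\Pi_\sigma$.

Let $Q$ be the reference measure under which the orientations have their usual law and $\mathbf R$ diffuses freely, independently of them. We fix $\mathbf A$ and $\mathbf R(0)$, apply Girsanov's theorem up to $\tau$, and use Itô's formula for $V$ [15]. The physical measure then has density $\mathcal M$ relative to $Q$, where

$$
\ln\mathcal M=-\frac{V(\mathbf R(\tau))-V(\mathbf R(0))}{2}
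+\frac1{2D}\int_0^\tau\mathbf A\cdot d\mathbf R
-\int_0^\tau\Big[\Phi+\frac{|\mathbf A|^2}{4D}\Big]ds, \tag{3}
$$

$$
\Phi(\mathbf R,s)=\frac D4|\nabla V|^2-\frac D2\nabla^2V-\frac12\mathbf A(s)\cdot\nabla V. \tag{4}
$$

The assumptions imply that $K=\sup|\partial_X\Phi|$ is finite.

## III. Pairing of transition paths

### A. Backward dynamics of free paths

Under $Q$, the density of surviving paths at $X=x$ is

$$
G(x,s)=2\sum_{m\ge1}\sin(m\pi a)\sin[m\pi(x+a)]\,e^{-m^2\pi^2Ds}. \tag{5}
$$

The free exit densities and their ratio are

$$
g_-(t)=D\,\partial_xG(-a,t),\qquad g_+(t)=-D\,\partial_xG(b,t),\qquad r(t)=\frac{g_-(t)}{g_+(t)}. \tag{6}
$$

For $a=b$ we have $r=1$. For $a>b$ we have $r\le1$. To see this, subtract from $G$ its mirror image about the midpoint of $I$. The difference is nonnegative on the right half of $I$ by the maximum principle, and comparing slopes at $b$ gives $g_+\ge g_-$.

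We define

$$
\beta(x,s)=-2D\,\partial_x\ln G(x,s). \tag{7}
$$

Appendix A shows that, for all $s>0$ and $x<y$ in $I$,

$$
\beta(y,s)-\beta(x,s)\ge4\pi D\tan\frac{\pi(y-x)}2. \tag{8}
$$

Let $Q_\sigma^t$ be the law of the free path $X$ conditioned on exit $\sigma$ at time $t$. Under this law,

$$
X(s)=z_\sigma-\int_s^t\beta(X(s'),s')\,ds'+\sqrt{2D}\,B(t-s),\qquad 0<s\le t, \tag{9}
$$

where $B$ is a standard Wiener process. The exit direction enters only through $z_\sigma$. For each $\sigma$, Eq. (9) is a one-to-one correspondence between $X$ and $B$, up to sets of probability zero. Both statements are proved in Appendix B.

### B. Monotone pairing

We pair the downhill path $X^+$ and the uphill path $X^-$ that have the same duration and the same noise $B$. The other coordinates and the orientational history are left unchanged. This defines a map $\mathcal T$ that exchanges the two ensembles and satisfies $\mathcal T^2=1$.

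Since $B$ has the same law for both exits, $\mathcal T$ carries $Q_+^t$ to $Q_-^t$. Under $Q$, the coordinate $X$ is independent of all other variables. Integrating over $t$ therefore gives, for every nonnegative functional $H$,

$$
\mathbb E_Q[H;-]=\mathbb E_Q[\,r(\tau)\,H\circ\mathcal T;+]. \tag{10}
$$

The noise cancels from the gap $\Delta=X^+-X^-$, which solves

$$
\dot\Delta(s)=\beta(X^+(s),s)-\beta(X^+(s)-\Delta(s),s),\qquad \Delta(\tau)=1. \tag{11}
$$

The partner of a recorded downhill path is thus found by integrating one ordinary differential equation backwards in time.

Inside $I$ the function $\beta$ is locally Lipschitz, so $\Delta$ cannot vanish on $(0,\tau)$. Hence $\Delta>0$, and Eq. (8) gives $\dot\Delta>0$. Both paths start at the origin, so $\Delta(0)=0$. It follows that

$$
k(s)\equiv\dot\Delta(s)>0,\qquad\int_0^\tau k(s)\,ds=1. \tag{12}
$$

The rate at which the paths separate is a probability density in time.

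Equation (8) also bounds the area between the paths. It gives $ds\le d\Delta/[4\pi D\tan(\pi\Delta/2)]$, and so

$$
\int_0^\tau\Delta\,ds\le\frac1{4\pi D}\int_0^1\Delta\cot\frac{\pi\Delta}2\,d\Delta=\frac{\ln2}{2\pi^2D}. \tag{13}
$$

This bound does not depend on $\tau$. For a reflected pair, in contrast, the gap $2X$ has infinite total variation and the enclosed area is unbounded.

### C. Exact reweighting

We define the asymmetry functional by $\Xi[\omega]=\ln(\mathcal M[\omega]/\mathcal M[\mathcal T\omega])$. Taking $H=\mathcal M O$ in Eq. (10) yields the main relation: for every nonnegative path functional $O$,

$$
\boxed{\ \mathbb E[O;-]=\mathbb E[\,w\;O\circ\mathcal T;+],\qquad w=r(\tau)\,e^{-\Xi}.\ } \tag{14}
$$

To evaluate $\Xi$, we subtract Eq. (3) for the two partners $\mathbf R^+$ and $\mathbf R^-$. The stochastic integrals over the other coordinates cancel. Those over $X$ differ by $\int u\,k\,ds$, as justified in Appendix B. For a downhill path,

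$$
\Xi=\frac{V(\mathbf R^-(\tau))-V(\mathbf R^+(\tau))}2
+\frac1{2D}\int_0^\tau u\,k\,ds
+\int_0^\tau[\Phi(\mathbf R^-,s)-\Phi(\mathbf R^+,s)]\,ds. \tag{15}
$$

The second term is controlled by Eq. (12). The integrand of the third is at most $K\Delta$ in magnitude, so this term is controlled by Eq. (13). For almost every path, whatever its duration,

$$
\boxed{\ |\Xi|\le C\equiv\frac12\sup|\partial_XV|+\frac{\mathrm{Pe}}2+\frac{K\ln2}{2\pi^2D}.\ } \tag{16}
$$

The weights are therefore at most $e^C$ whenever $a\ge b$. If the uphill boundary is the nearer one, the known factor $r(t)$ diverges as $t\to0$. No reweighting can avoid this, because Eqs. (14) and (16) show that $\rho_-/\rho_+$ itself lies within a factor $e^{\pm C}$ of $r$.

For a single ABP in a constant force, $\Phi$ does not depend on position. Equation (15) then reduces to

$$
\Xi=\frac F2+\frac{\mathrm{Pe}}2\,\bar c,\qquad
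\bar c=\int_0^\tau k(s)\cos\phi(s)\,ds\in[-1,1]. \tag{17}
$$

This is the passive value $F/2$, with the force supplemented by a time average of the propulsion force.

The half-weighted equality of Ref. [8] also extends to Eq. (2). Since $\Xi\circ\mathcal T=-\Xi$, the choice $O=e^{-\Xi/2}\delta(\tau-t)$ in Eq. (14) gives

$$
\frac{\mathbb E[e^{-\Xi/2}\delta(\tau-t);-]}{g_-(t)}
=\frac{\mathbb E[e^{-\Xi/2}\delta(\tau-t);+]}{g_+(t)}. \tag{18}
$$

## IV. Fluctuations of the weights and asymptotic regimes

Throughout this section we consider the symmetric model, where both pairings are available.

### A. Optimal range of the weights

Equation (17) gives

$$
w_{\min}\equiv e^{-(F+\mathrm{Pe})/2}\le w\le e^{-(F-\mathrm{Pe})/2}\equiv w_{\max}. \tag{19}
$$

Averaging $(w_{\max}-w)(w-w_{\min})\ge0$ gives $\langle w^2\rangle_+\le(w_{\max}+w_{\min})\langle w\rangle_+-w_{\max}w_{\min}$. We divide by $\langle w\rangle_+^2$ and maximise over $\langle w\rangle_+$ to obtain

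$$
\frac{\mathrm{Var}_+(w)}{\langle w\rangle_+^2}\le\sinh^2\frac{\mathrm{Pe}}2. \tag{20}
$$

The bound is independent of the force, although $\Pi_-\to0$ as $F\to\infty$.

The range in Eq. (19) cannot be narrowed. Let $w'$ be any weight that satisfies $\mathbb E[O;-]=\mathbb E[w'O;+]$ for all functionals of the duration and the orientational history. Both $w$ and the weight of Ref. [8] have this property.

Let $O$ be the indicator that $\cos\phi\le-1+\delta$ throughout the passage. Then $\mathbb E[O;+]>0$, and Eqs. (14) and (17) give

$$
\mathbb E[w'O;+]=\mathbb E[wO;+]\ge w_{\max}\,e^{-\delta\,\mathrm{Pe}/2}\,\mathbb E[O;+].
$$

Letting $\delta\to0$ shows that $\operatorname{ess\,sup}w'\ge w_{\max}$. The event $\cos\phi\ge1-\delta$ shows in the same way that $\operatorname{ess\,inf}w'\le w_{\min}$.

### B. Divergent moments of the reflection weight

The functional of Ref. [8] is

$$
\Sigma=\frac1D\int_0^\tau v\,dX=\frac F2+\mathrm{Pe}\int_0^\tau\cos\phi\,dX. \tag{21}
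$$

Appendix C proves that, for $p>1$,

$$
\mathrm{Pe}^2\,[\,p(p-1)-\pi^2D\,]>2(1+4\pi^2D)\Big(\pi^2+\frac{F^2}4\Big)
\quad\Longrightarrow\quad
\langle e^{-p\Sigma}\rangle_+=\infty. \tag{22}
$$

Reference [8] uses $D=0.013$. At this value, Eq. (22) with $p=2$ gives infinite variance for all $U\ge0.12$ and $F\le12$. This includes all five parameter sets for which weighted histograms are shown there. At $U=0.52$ and $F=9.66$, even the moment of order $1.2$ diverges.

The numerical tests of Ref. [8] are not affected. They use the half-weights $e^{-\Sigma/2}$, whose second moment $\mathbb E[e^{-\Sigma};\sigma]=\Pi_{-\sigma}$ is finite.

The divergence concerns the proposed reconstruction from downhill data alone. It originates from long passages, so it affects the normalisation of the reconstructed density and its moments.

### C. Rapid angular relaxation

We now let $D\to0$ at fixed $\mathrm{Pe}$ and $F$. In this limit the orientation relaxes many times during a passage.

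Under $Q$, the time change $\theta=Ds$ removes $D$ from the law of $X$ and from Eq. (11). Thus $k(s)=D\hat k(Ds)$, where $\hat k$ is a random probability density that is independent of $\phi$ and whose law does not depend on $D$. The correlation function of $\cos\phi$ is $e^{-|s-s'|}/2$, so dominated convergence gives

$$
\mathbb E_Q[\bar c^{\,2};+]=\frac12\,\mathbb E_Q\Big[\iint\hat k(\theta)\hat k(\theta')\,e^{-|\theta-\theta'|/D}\,d\theta\,d\theta';+\Big]\longrightarrow0.
$$

To pass to the physical measure $P$, set $\Lambda=F+\mathrm{Pe}$, so that $|v|\le D\Lambda$. The Girsanov density stopped at $\min(\tau,\theta_0/D)$ has second moment at most $e^{\Lambda^2\theta_0/2}$. By the Cauchy–Schwarz inequality, any event $\mathcal E$ determined by the transition path satisfies

$$
P(\mathcal E)\le P(D\tau>\theta_0)+e^{\Lambda^2\theta_0/4}\,Q(\mathcal E)^{1/2}.
$$

Itô's formula for $e^{\lambda X}$ with $\lambda=\Lambda+1$ gives $\mathbb E[D\tau]\le e^\lambda/\lambda$. The first term on the right is therefore small for large $\theta_0$, uniformly in $D$.

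Take $\mathcal E$ to be a downhill exit with $|\bar c|>\eta$, for a fixed $\eta>0$. Letting $D\to0$ and then $\theta_0\to\infty$ shows that $P(\mathcal E)\to0$. Equation (19) keeps $\Pi_+$ bounded away from zero, and $|\bar c|\le1$. We conclude that

$$
\lim_{D\to0}\frac{\mathrm{Var}_+(w)}{\langle w\rangle_+^2}=0. \tag{23}
$$

If $\mathrm{Pe}^2>\pi^2+F^2/4$, condition (22) holds with $p=2$ for all sufficiently small $D$. The reflection weight then has infinite variance, while the relative variance of $w$ tends to zero.

## V. Experimental implications and possible protocols

### A. Reconstruction of uphill trajectories

Consider $N$ independent downhill passages of the symmetric model. For each one, Eq. (11) gives $k$ and Eq. (17) gives $w$. The sample mean of $w$ is an unbiased estimator of $\Pi_-/\Pi_+$. By Eq. (20), its relative standard error is at most $\sinh(\mathrm{Pe}/2)/\sqrt N$. An error of at most $\delta$ in the measured $\cos\phi$ changes $\Xi$ by at most $\delta\,\mathrm{Pe}/2$, however long the passage lasts.

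Bounded weights also permit rejection sampling. Suppose that the partner $\mathcal T\omega$ of each recorded path is retained with probability

$$
\frac w{w_{\max}}=\exp\Big[-\frac{\mathrm{Pe}}2(1+\bar c)\Big]\ge e^{-\mathrm{Pe}}. \tag{24}
$$

By Eq. (14), the retained paths are independent, unweighted, exact samples of the uphill ensemble. Their expected number is $e^{(F-\mathrm{Pe})/2}$ times the number of uphill exits observed directly in the same experiment. The procedure therefore gains exponentially once the external force exceeds the propulsion force. For the general model (2) with $a=b$, the acceptance probability $w/e^C$ is at least $e^{-2C}$.

If only the position is tracked, the orientation can be averaged out. Let $Z[X]$ be the average of $\mathcal M$ over free orientational histories at fixed $X$. For functionals of $X$ alone, Eq. (14) holds with $w$ replaced by

$$
\mathbb E[w\,|\,X]=\frac{Z[\mathcal TX]}{Z[X]}.
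$$

As a conditional average, this weight also satisfies Eqs. (19), (20) and (23).

### B. Parameter inference and model validation

For a constant force, Eqs. (14) and (17) with $O=\delta(\tau-t)$ give

$$
\Big|\ln\frac{\rho_-(t)}{r(t)\,\rho_+(t)}+\frac F2\Big|\le\frac{\mathrm{Pe}}2. \tag{25}
$$

This limits the violation of the passive symmetry at every time and for every persistence. It holds for any propulsion process allowed by assumption 2.

For equidistant boundaries, the force and the splitting probabilities can be eliminated:

$$
\mathrm{Pe}\ge\sup_t\ln\frac{p_-(t)}{p_+(t)}-\inf_t\ln\frac{p_-(t)}{p_+(t)}. \tag{26}
$$

The two conditional time histograms thus give a lower bound on the Péclet number. No calibration of the force and no model of the orientational dynamics are needed.

## VI. Conclusions

Pairing transition paths through their backward noise gives an exact relation between uphill and downhill first passage. It applies to spatially varying forces, unequal boundary distances and interacting particles, and its asymmetry functional is bounded uniformly in the duration. In the setting of Ref. [8], the weights have the smallest range compatible with the orientational statistics. Their variance is finite for all parameters, including the region (22) where that of the reflection weights is not.

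The method has limits. The ratio $w_{\max}/w_{\min}=e^{\mathrm{Pe}}$ is unavoidable for weights that reproduce the orientational statistics, so reconstruction may remain costly at large $\mathrm{Pe}$ and slow rotation. Hard cores, position-dependent speeds and position-dependent torques lie outside our assumptions. We have also not analysed the error caused by a finite sampling interval in Eq. (11).

## Appendix A: Concavity of the heat kernel

We prove Eq. (8) by the two-point maximum principle of Andrews and Clutterbuck [13]. Related heat kernel estimates were obtained by Ni [14].

Let $q=-\partial_x\ln G=\beta/2D$. The heat equation gives

$$
\partial_sq=D(q''-2qq').
$$

The kernel $G$ is the free Gaussian multiplied by the probability that a Brownian bridge from $0$ to $x$ stays in $I$. This constraint is jointly convex in $x$ and the centred bridge. Marginals of log-concave measures are log-concave [12], so the probability is log-concave in $x$. Hence

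$$
q(y,s)-q(x,s)\ge\frac{y-x}{2Ds},\qquad x<y. \tag{A1}
$$

Fix $0<\kappa<\pi$ and let $\chi(z)=\kappa\tan\kappa z$ on $[0,1/2]$. Then $\chi'>0$ and $\chi''=2\chi\chi'$. For $x\le y$ in $I$, define

$$
J(x,y,s)=q(y,s)-q(x,s)-2\chi\Big(\frac{y-x}2\Big).
$$

By Eq. (A1), $J\ge0$ for $s\le s_0=1/[2D\chi'(1/2)]$.

Suppose that $J$ takes a negative value for some $s\in[s_0,s_1]$. Since $q$ is increasing in $x$, the condition $J\le-\eta<0$ keeps $y-x$ bounded away from zero. The kernel has simple zeros at the boundaries, so $q\to+\infty$ at $b$ and $q\to-\infty$ at $-a$, uniformly on $[s_0,s_1]$. The negative minimum of $J$ is therefore attained at a point with $-a<x<y<b$ and $s_0<s\le s_1$.

At this point $\partial_sJ\le0$. The first-order conditions give $q'(x)=q'(y)=\chi'$. The second derivative along $(x-\epsilon,y+\epsilon)$ gives $q''(y)-q''(x)\ge2\chi''$. Consequently,

$$
\partial_sJ\ge D\,[\,2\chi''-2\chi'(2\chi+J)\,]=-2D\chi'J>0,
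$$

which is a contradiction. Thus $J\ge0$, and the limit $\kappa\to\pi$ gives Eq. (8).

## Appendix B: Construction of the pairing

### 1. Backward equation

Let $G(x,s|y)$ be the absorbing heat kernel for the initial point $y$, which is symmetric in $x$ and $y$. Let $g_\sigma(s|y)$ be the corresponding exit density. Under $Q_\sigma^t$, the positions at times $0<s_1<\dots<s_m<t$ have density

$$
G(x_1,s_1)\prod_{i=1}^{m-1}G(x_{i+1},s_{i+1}-s_i|x_i)\;\frac{g_\sigma(t-s_m|x_m)}{g_\sigma(t)}.
$$

Given $X(s)=x$ and all later positions, the position at $s'<s$ therefore has density

$$
G(x',s-s'|x)\,\frac{G(x',s')}{G(x,s)}.
$$

This is the Doob transform [16] of absorbed Brownian motion, in reversed time, by the space-time harmonic function $G$. It adds the drift $2D\,\partial_x\ln G=-\beta$.

Subtracting this drift leaves Brownian increments on $(0,t)$. Such increments converge almost surely at both ends of the interval, so they define a Wiener process $B$ on $[0,t]$ with $B(0)=0$. The integral in Eq. (9) then converges at its upper limit. It converges absolutely, because $\beta$ has a fixed sign near each boundary. This proves Eq. (9).

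### 2. Invertibility

Equation (9) determines $B$ from $X$. Conversely, suppose that two paths in $I$ solve it with the same $t$, $z_\sigma$ and $B$. Their difference $\zeta$ is differentiable on $(0,t)$. Since $\beta$ is increasing, $d\zeta^2/ds\ge0$. As $\zeta(t)=0$, we get $\zeta\equiv0$.

For each $\sigma$, the map $(t,X)\mapsto(t,B)$ is thus Borel measurable and injective. By the Lusin–Souslin theorem [17], it has a Borel image and a Borel inverse. For each $t$, the image has full Wiener measure.

On the intersection of the two images, we compose one map with the inverse of the other. This defines $\mathcal T$ almost everywhere and shows that it carries $Q_+^t$ to $Q_-^t$. Since $g_\pm>0$, the map $\mathcal T$ preserves null sets.

### 3. Stochastic integrals

Fix the history $u$. Choose step functions $u_m$, with $|u_m|\le U$, that converge to $u$ almost everywhere. Passing to a subsequence, we may assume that $\int_0^\tau u_m\,dX\to\int_0^\tau u\,dX$ almost surely under $Q$. Because $\mathcal T$ preserves null sets, this convergence holds for both partners.

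For step functions, the identity

$$
\int_0^\tau u_m\,dX^+-\int_0^\tau u_m\,dX^-=\int_0^\tau u_m\,k\,ds
$$

holds path by path. Since $k$ is integrable, dominated convergence extends it to $u$.

## Appendix C: Moments of the reflection weight

### 1. Reduction to an eigenvalue problem

Set $\gamma=2p-1$ and $c=\cos\phi$. For the symmetric model, Eqs. (3) and (21) give

$$
e^{-p\Sigma}\mathcal M=\exp\Big[-\frac\gamma{2D}\int_0^\tau v\,dX-\frac1{4D}\int_0^\tau v^2\,ds\Big].
$$

Let $\mathbb E'$ refer to the diffusion with generator

$$
\mathcal L=D\,\partial_X^2-\gamma Uc\,\partial_X+\partial_\phi^2 .
$$

We factor out its Girsanov density and use $X(\tau)=1/2$. For the initial orientation $\phi_0$, this gives $\mathbb E[e^{-p\Sigma};+]=e^{-\gamma F/4}h(0,\phi_0)$, where

$$
h(X,\phi)=\mathbb E'_{X,\phi}\big[e^{\int_0^\tau\mathcal V\,ds};+\big],\qquad
\mathcal V=\frac{\gamma^2U^2c^2-(DF+Uc)^2}{4D}.
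$$

The operator $\mathcal L+\mathcal V$ is uniformly elliptic. With absorbing conditions at $X=\pm1/2$, it has a real principal eigenvalue $\mu$ and an eigenfunction $\psi$ that is positive in the interior. The eigenfunction is smooth up to the boundary and, by Hopf's lemma, has a nonzero normal derivative there [18].

With $C_0=\sup|\mathcal V|$, we have $h\ge h_0\equiv\mathbb E'[e^{-C_0\tau};+]$. The function $h_0$ solves $(\mathcal L-C_0)h_0=0$ with boundary values $0$ and $1$. Hopf's lemma therefore gives $h_0\ge\epsilon\psi$ for some $\epsilon>0$. The Markov property at time $t$ and Itô's formula then yield

$$
h\ge\epsilon\,\mathbb E'\big[e^{\int_0^t\mathcal V\,ds}\,\psi(X(t),\phi(t));\ \tau>t\big]=\epsilon\,e^{\mu t}\psi .
$$

If $\mu>0$, letting $t\to\infty$ shows that $h=\infty$ at every interior point.

### 2. Lower bound on the eigenvalue

We use a test density, as in the Donsker–Varadhan principle [19]. With $S=\ln\psi$, the eigenvalue equation reads

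$$
\mu=D(S_{XX}+S_X^2)+S_{\phi\phi}+S_\phi^2-\gamma Uc\,S_X+\mathcal V. \tag{C1}
$$

Let an overbar denote the average with weight $\nu(X)=2\cos^2\pi X$ and uniform $\phi$. Put $\ell=\nu'/\nu$, so that $\overline{\ell^2}=4\pi^2$.

The weight $\nu$ vanishes quadratically at the boundaries, while $\psi$ vanishes linearly. All averages in Eq. (C1) therefore converge, and integration by parts produces no boundary terms:

$$
\overline{S_{XX}}=-\overline{\ell S_X},\qquad
\overline{S_{\phi\phi}}=0,\qquad
\overline{c\,S_X}=\overline{\ell\sin\phi\,S_\phi}.
$$

We apply the last identity to a fraction $\alpha$ of the drift term. This gives

$$
\mu=\overline{DS_X^2-[D\ell+(1-\alpha)\gamma Uc]\,S_X}
+\overline{S_\phi^2-\alpha\gamma U\ell\sin\phi\,S_\phi}
+\overline{\mathcal V}.
$$

Completing both squares,

$$
\mu\ge-\pi^2D-\gamma^2U^2\Big[\frac{(1-\alpha)^2}{8D}+\frac{\pi^2\alpha^2}2\Big]
+\frac{(\gamma^2-1)U^2}{8D}-\frac{DF^2}4 .
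$$

The bracket is smallest at $\alpha=1/(1+4\pi^2D)$, where it equals $\pi^2/[2(1+4\pi^2D)]$. Using $\gamma^2=4p(p-1)+1$, we obtain

$$
\frac\mu D\ge\frac{\mathrm{Pe}^2\,[\,p(p-1)-\pi^2D\,]}{2(1+4\pi^2D)}-\pi^2-\frac{F^2}4 .
$$

The right-hand side is positive under the condition in Eq. (22), which completes the proof.

## References

[1] C. Bechinger *et al.*, Rev. Mod. Phys. **88**, 045006 (2016).

[2] Y. Baouche, M. Guéneau, and C. Kurzthaler, arXiv:2603.12080.

[3] L. Dagdug and A. M. Berezhkovskii, J. Chem. Phys. **131**, 056101 (2009).

[4] P. L. Krapivsky and S. Redner, J. Stat. Mech. (2018) 093208.

[5] J. Gladrow, M. Ribezzi-Crivellari, F. Ritort, and U. F. Keyser, Nat. Commun. **10**, 55 (2019).

[6] Y. Sarmiento, B. Walter, D. Das, S. Mahapatra, É. Roldán, and R. J. Harris, arXiv:2505.24483.

[7] A. Raghu and I. Neri, arXiv:2507.03752; I. Neri, arXiv:2504.03441.

[8] M. Tasinkevych, X. M. Le, and A. Ryabov, *Uphill and downhill first passage of an active Brownian particle: Asymmetry and exact path reweighting*, arXiv:2609.27425.

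[9] C. Jarzynski, Phys. Rev. E **65**, 046122 (2002); S. Vaikuntanathan and C. Jarzynski, Phys. Rev. Lett. **100**, 190601 (2008); S. Lee and C. Jarzynski, arXiv:2606.30451.

[10] G. Conforti and M. von Renesse, arXiv:1612.08546.

[11] B. Efron, Ann. Math. Statist. **36**, 272 (1965).

[12] A. Prékopa, Acta Sci. Math. (Szeged) **34**, 335 (1973); H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).

[13] B. Andrews and J. Clutterbuck, J. Amer. Math. Soc. **24**, 899 (2011).

[14] L. Ni, arXiv:1107.2351.

[15] I. Karatzas and S. E. Shreve, *Brownian Motion and Stochastic Calculus*, 2nd ed. (Springer, 1991).

[16] J. L. Doob, *Classical Potential Theory and Its Probabilistic Counterpart* (Springer, 1984).

[17] A. S. Kechris, *Classical Descriptive Set Theory* (Springer, 1995), Sec. 15.A.

[18] L. C. Evans, *Partial Differential Equations*, 2nd ed. (AMS, 2010), Secs. 6.4 and 6.5.

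[19] M. D. Donsker and S. R. S. Varadhan, Proc. Natl. Acad. Sci. USA **72**, 780 (1975).
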